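\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\detg}{\operatorname{det}_g}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\title[Gaussian curvature of wave fronts]{A short proof of the theorem on
 Gaussian curvature near non-degenerate singular points on wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of the theorem of Martins, Saji, Umehara and
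 Yamada that the limiting normal curvature governs the Gaussian
 curvature near a non-degenerate singular point of a wave front in a
 Riemannian $3$-manifold. The proof expands one determinant in an
 orthogonal basis at the singular point. It needs no division into
 cases, no coordinates adapted to the singular curve, and neither
 cuspidal nor principal curvatures. Their criterion for rational
 boundedness follows from the same formula.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{SUY}, Saji, Umehara and Yamada introduced the limiting normal
curvature $\kappa_\nu$ of a cuspidal edge, and proved that the Gaussian
curvature $K$ of a front is bounded near a curve of non-degenerate
singular points exactly when the second fundamental form vanishes along
it. Together with Martins \cite{MSUY}, they later extended $\kappa_\nu$
to all singular points of rank one, and determined what its value at a
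single point says about $K$. In this paper, we give a short proof of
their main result (see Section~\ref{sec:normal} for the terminology):

\begin{introtheorem}[{\cite[Theorem A]{MSUY}}]\label{thm:A}
 Let $f:\U\to(M^3,g)$ be a front on a domain $\U\subset\R^2$, all of
 whose singular points are non-degenerate, and let $d\hat A$ be its
 signed area element. Then $K\,d\hat A$ extends to a smooth $2$-form on
 $\U$, and the following hold at every singular point $p${\rm:}
 \begin{enumerate}
  \item\label{A1} The extended form vanishes at $p$ if and only if
        $\kappa_\nu(p)=0$.
  \item\label{A2} If $\kappa_\nu(p)\ne0$, then near $p$ the function $K$
        is unbounded and has opposite signs on the two sides of the
        singular curve.
  \item\label{A3} If $M^3$ is the Euclidean space $\R^3$, then the Gauss
        map $\nu:\U\to S^2$ is singular at $p$ if and only if
        $\kappa_\nu(p)=0$.
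 \end{enumerate}
\end{introtheorem}

The idea is as follows. Rotate the coordinates so that $f_v(p)=0$. Since
the second fundamental form is symmetric and $f$ is a front, the vectors
$f_u,\nu_v,\nu$ form an orthogonal basis at $p$. The $f_u$-component of
$\nu_u$ is $-\kappa_\nu f_u$, so that
\[
  \detg(\nu_u,\nu_v,\nu)=-\kappa_\nu\detg(f_u,\nu_v,\nu)
  \qquad\text{at } p.
\]
The left-hand side is the coefficient of $K\,d\hat A$ at $p$, and the
determinant on the right is not zero. Combined with a lemma on quotients
of smooth functions (Section~\ref{sec:rational}), this formula also gives
the other two principal statements of \cite{MSUY}:

\begin{introtheorem}[{\cite[Theorem B]{MSUY}}]\label{thm:B}
 At a non-degenerate singular point $p$ of a front in $(M^3,g)$, the
 function $K$ is rationally bounded if and only if $\kappa_\nu(p)=0$.
\end{introtheorem}

\begin{introcorollary}[{\cite[Corollary C]{MSUY}}]\label{cor:C}
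 At a non-degenerate singular point of a front in $\R^3$, the rational
 boundedness of $K$, the vanishing of $\kappa_\nu$, and the failure of
 the Gauss map to be an immersion are equivalent.
\end{introcorollary}

The proof in \cite{MSUY} has two cases, according to whether or not
$\ker df_p$ is tangent to the singular curve. In each case, one chooses
coordinates adapted to that curve, divides a derivative of $f$ by the
equation of the curve, and computes the fundamental forms in the
resulting frame. The leading coefficient of $K$ turns out to be
$\kappa_\nu$ times a cuspidal curvature, which is then shown not to
vanish on fronts.

There are later approaches for fronts in $\R^3$. Teramoto
\cite[Proposition 3.2]{T2} obtains the criterion in \eqref{A3} by
splitting a bounded principal curvature off $\det(\nu_u,\nu_v,\nu)$. That
deduction is brief, but it relies on
\cite[Theorem 3.1 and Remark 3.2]{T1}, whose proofs use the same two
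cases and the non-vanishing of the cuspidal curvatures. Fukunaga and
Takahashi \cite{FT} and Medina-Tejeda \cite{M} use moving frames to write
$K$ and the mean curvature as quotients of smooth functions. In
particular, \cite[Proposition 4.1]{M} treats all rank one singular points
together. It is phrased in terms of relative curvatures instead of
$\kappa_\nu$, and rests on a separately proved characterization of fronts
by the relative mean curvature.

The two ingredients of our proof are known. The expression for
$K\,d\hat A$ is the Gauss equation, used in the same way for $\R^3$ and
$S^3$ in \cite[Remark 1.2 and Proposition 3.14]{MSUY}. The orthogonality
of $f_u,\nu_v,\nu$ occurs in the proofs of
\cite[Lemma 1.5 and Proposition 3.2]{MSUY}, where it serves to recognize
fronts; the first of these results comes from \cite{FSUY}. What we add is
the observation that these two facts alone imply the theorems, in any
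ambient manifold, so that all computations along the singular curve can
be dropped. The only geometric results we quote are the Weingarten
formula and the Gauss equation for immersed surfaces. The further results
of \cite{MSUY}, such as those on the cuspidal curvatures themselves, are
not treated here.

\section{Limiting normal curvature}\label{sec:normal}

Let $(M^3,g)$ be an oriented Riemannian $3$-manifold with inner product
$\inner{~}{~}$, volume form $\detg$ and Levi-Civita connection $\nabla$.
Let $\U$ be a domain in the $uv$-plane. A smooth map $f:\U\to M^3$ is a
\emph{front} if it admits, locally, a unit vector field $\nu$ along $f$
which is orthogonal to the image of $df$ and is an immersion into $TM^3$.
All our assertions are local, so we fix such a $\nu$ on $\U$. We write
$f_u=df(\partial_u)$, $\nu_u=\nabla_{\partial_u}\nu$,
$f_{uv}=\nabla_{\partial_v}f_u$, and so on.

We define two smooth functions on $\U$ by
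\begin{equation}\label{eq:def}
 \lambda:=\detg(f_u,f_v,\nu),\qquad
 \Lambda:=\detg(\nu_u,\nu_v,\nu)+c\,\lambda,
\end{equation}
where $c(q)$ is the sectional curvature of $g$ on the plane
$\nu(q)^\perp$. A change of coordinates multiplies both by its Jacobian.
The zeros of $\lambda$ are the \emph{singular points} of $f$, and
$d\hat A:=\lambda\,du\wedge dv$ is the \emph{signed area element}. At a
regular point, let $W$ be the matrix of the shape operator. The
Weingarten formula $(\nu_u,\nu_v)=-(f_u,f_v)W$ and the Gauss equation
$K=\det W+c$ (cf.\ \cite[Chapter VII]{KN}) give
\begin{equation}\label{eq:K}
 K\lambda=\Lambda\qquad\text{on }\{\lambda\ne0\}.
\end{equation}

A singular point $p$ is \emph{non-degenerate} if $d\lambda_p\ne0$. Near
such a point, $\{\lambda=0\}$ is a regular curve, the \emph{singular
curve}, whose two sides are $\{\lambda>0\}$ and $\{\lambda<0\}$.
Moreover, $df_p$ has rank one, because $f_u(p)=f_v(p)=0$ would make
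$\lambda$ vanish to second order at $p$.

\begin{defi}[{\cite[(1.2)]{MSUY}}]
 Let $p$ be a singular point of rank one. Positively oriented coordinates
 $(u,v)$ centered at $p$ are \emph{admissible} if $f_v(p)=0$. (A
 translation and a rotation of the plane produce such coordinates.) In
 terms of them, the \emph{limiting normal curvature} at $p$ is
 \begin{equation}\label{eq:kn}
  \kappa_\nu(p):=\frac{\inner{f_{uu}}{\nu}}{|f_u|^2}(p)
     =-\frac{\inner{f_u}{\nu_u}}{|f_u|^2}(p).
 \end{equation}
\end{defi}

\begin{prop}\label{prop:key}
 Let $p$ be a rank one singular point of a front, and let $(u,v)$ be
 admissible. Then $f_u,\nu_v,\nu$ form an orthogonal basis at $p$, and
 \begin{equation}\label{eq:key}
  \Lambda(p)=-\kappa_\nu(p)\,\detg(f_u,\nu_v,\nu)(p).
 \end{equation}
 In particular, $\Lambda(p)=0$ if and only if $\kappa_\nu(p)=0$.
\end{prop}

\begin{proof}
 We evaluate everything at $p$, where $f_v=0$ and $f_u\ne0$. The
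 $v$-derivative of the immersion $\nu:\U\to TM^3$ has horizontal part
 $f_v$ and vertical part $\nu_v$, so $\nu_v\ne0$. Differentiating
 $|\nu|^2=1$ and $\inner{f_u}{\nu}=\inner{f_v}{\nu}=0$, we get
 $\inner{\nu_v}{\nu}=0$ and
 \begin{equation}\label{eq:sym}
  \inner{f_u}{\nu_v}=-\inner{f_{uv}}{\nu}=-\inner{f_{vu}}{\nu}
   =\inner{f_v}{\nu_u}=0 .
 \end{equation}
 Thus $f_u,\nu_v,\nu$ are non-zero and mutually orthogonal. By
 \eqref{eq:kn}, the $f_u$-component of $\nu_u$ in this basis is
 $-\kappa_\nu f_u$. The other components do not contribute to
 $\Lambda(p)=\detg(\nu_u,\nu_v,\nu)$, which proves \eqref{eq:key}.
\end{proof}

\begin{rem}
 By \eqref{eq:sym} and $f_v(p)=0$, the second fundamental form
 $-\inner{df}{\nabla\nu}$ at $p$ is $\kappa_\nu(p)$ times the first. So
 $\kappa_\nu(p)$ is the same for all admissible coordinates.
\end{rem}

\begin{exa}\label{exa:S}
 For a smooth function $S(u,v)$, the classical generating function
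 construction gives a front in $\R^3$:
 \[
  f=(u,\,S_v,\,vS_v-S),\qquad \nu=\frac{(S_u,\,-v,\,1)}{\delta},\qquad
  \delta:=\sqrt{1+v^2+S_u^2}.
 \]
 Here $\lambda=\delta S_{vv}$ and $\Lambda=-S_{uu}/\delta^3$. At each
 singular point we have $f_v=0$ and
 \[
  \kappa_\nu=-\frac{S_{uu}}{\delta|f_u|^2},\qquad
  \det(f_u,\nu_v,\nu)=-\frac{|f_u|^2}{\delta^2},
 \]
 in agreement with \eqref{eq:key}. For $k\in\R$, the choices
 $S=v^3-ku^2$ and $S=v^4+uv^2-ku^2$ give a cuspidal edge and a
 swallowtail at the origin, respectively, both with $\kappa_\nu=2k$.
\end{exa}

\section{Rational boundedness}\label{sec:rational}

This section is not needed for Theorem~\ref{thm:A}. Let $(\V;u,v)$ be any
coordinate neighborhood centered at $p$, let $\Phi:\hat\V\to\V$ be its
blow up at $p$ (see the appendix), and set $E:=\Phi^{-1}(p)$.

\begin{defi}[{\cite[Definition 2.4]{MSUY}}]\label{def:rational}
 A smooth function $\varphi$ on an open dense subset $\cO$ of $\V$ is
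 \emph{rationally bounded} at $p$ if there are smooth functions $\ell$
 and $\psi$ on $\hat\V$ with the following properties:
 \begin{enumerate}
  \item[(a)] for $q\notin E$, we have $\ell(q)\ne0$ if and only if
        $\Phi(q)\in\cO$,
  \item[(b)] $\ell$ has only finitely many zeros on $E$,
  \item[(c)] $\psi=\ell\cdot(\varphi\circ\Phi)$ on $\Phi^{-1}(\cO)$.
 \end{enumerate}
\end{defi}

\begin{lem}\label{lem:quot}
 Let $a,b$ be smooth functions on $\V$ such that $b(p)=0$, $db_p\ne0$,
 and $\cO:=\{b\ne0\}$ is dense. Then $a/b$ is rationally bounded at $p$
 if and only if $a(p)=0$.
\end{lem}

\begin{proof}
 Suppose that $a(p)=0$. As shown in the appendix, $b^2/(u^2+v^2)$ and
 $ab/(u^2+v^2)$ lift to smooth functions $\ell$ and $\psi$ on $\hat\V$,
 and the only zero of $\ell$ on $E$ is the direction $\ker db_p$. These
 functions satisfy (a), (b) and (c).

 Conversely, let $\ell,\psi$ be as in Definition~\ref{def:rational} for
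 $\varphi=a/b$. By (c), the identity
 $\ell\cdot(a\circ\Phi)=\psi\cdot(b\circ\Phi)$ holds on a dense set, and
 hence on all of $\hat\V$. Evaluating it at a point of $E$ where
 $\ell\ne0$, we get $a(p)=0$.
\end{proof}

\section{Gaussian curvature at non-degenerate singular points}
\label{sec:proofs}

We now prove the statements in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
 By \eqref{eq:K}, the smooth form $\Lambda\,du\wedge dv$ extends
 $K\,d\hat A$. The extension is unique, since the regular points are
 dense. So \eqref{A1} is Proposition~\ref{prop:key}.

 If $\kappa_\nu(p)\ne0$, then $\Lambda(p)\ne0$. Since $\lambda$ vanishes
 at $p$ and changes sign across the singular curve, $K=\Lambda/\lambda$
 also changes sign, and $|K|$ tends to infinity at $p$. This proves
 \eqref{A2}.

 In $\R^3$, the vectors $\nu_u,\nu_v$ are the partial derivatives of the
 Gauss map. As they are orthogonal to $\nu$, they are linearly dependent
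 at $p$ if and only if $\Lambda(p)=0$. This proves \eqref{A3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}]
 Restrict $f$ to a neighborhood $\V$ of $p$ on which $d\lambda\ne0$. By
 Lemma~\ref{lem:quot}, $K=\Lambda/\lambda$ is rationally bounded at $p$
 if and only if $\Lambda(p)=0$. By Proposition~\ref{prop:key}, this means
 $\kappa_\nu(p)=0$. The corollary follows from this and
 Theorem~\ref{thm:A}~\eqref{A3}.
\end{proof}

\begin{rem}
 Proposition~\ref{prop:key} does not assume non-degeneracy. So if the
 regular points of a front are dense, the same proof gives all of
 Theorem~\ref{thm:A} except the change of sign at every rank one singular
 point. The exception is necessary: for $S=v^4-u^2$ in
 Example~\ref{exa:S}, we have $\kappa_\nu(0,0)=2$ and
 $K=1/(6v^2\delta^4)>0$.
\end{rem}

\begin{rem}
 Let $M^3$ be the sphere $S^3\subset\R^4$ or the hyperbolic space
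 $H^3\subset\R^4_1$, and regard $\nu$ as a map into the surrounding
 vector space. Since $\inner{d\nu}{f}=-\inner{\nu}{df}=0$, its partial
 derivatives are tangent to $M^3$, and so are equal to $\nu_u,\nu_v$.
 The proof of \eqref{A3} therefore applies unchanged, and gives
 \cite[Propositions 3.14 and 3.15]{MSUY}.
\end{rem}

\appendix
\section*{Appendix: Smooth functions on the blow up}

The blow up $\hat\V$ of $\V$ at $p=(0,0)$ consists of the pairs
$(r,\theta)\in\R\times(\R/2\pi\boldsymbol Z)$ with
\[
  \Phi(r,\theta):=re_\theta\in\V\qquad
  \bigl(e_\theta:=(\cos\theta,\sin\theta)\bigr),
\]
where $(r,\theta)$ is identified with $(-r,\theta+\pi)$. Thus
$E=\{r=0\}$ is the set of lines through $p$, and $\Phi$ maps its
complement diffeomorphically onto $\V\setminus\{p\}$.

Let $a$ be a smooth function on $\V$ with $a(p)=0$. Then
$\tilde a(r,\theta):=a(re_\theta)/r$ extends smoothly across $r=0$, with
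$\tilde a(0,\theta)=da_p(e_\theta)$, because
\[
  \tilde a(r,\theta)=\int_0^1 da_{sre_\theta}(e_\theta)\,ds
\]
for small $|r|$. Moreover, $\tilde a(-r,\theta+\pi)=-\tilde a(r,\theta)$.
So if $b$ is a second such function, the product $\tilde a\tilde b$ is a
well-defined smooth function on $\hat\V$. It lifts $ab/(u^2+v^2)$, and
its value at $(0,\theta)$ is $da_p(e_\theta)\,db_p(e_\theta)$.

\begin{thebibliography}{9}

\bibitem{FSUY}
 S. Fujimori, K. Saji, M. Umehara and K. Yamada,
 \emph{Singularities of maximal surfaces},
 Math. Z. \textbf{259} (2008), 827--848.

\bibitem{FT}
 T. Fukunaga and M. Takahashi,
 \emph{Framed surfaces in the Euclidean space},
 Bull. Braz. Math. Soc. (N.S.) \textbf{50} (2019), 37--65.

\bibitem{KN}
 S. Kobayashi and K. Nomizu,
 \emph{Foundations of Differential Geometry}, Vol. II,
 Interscience, 1969.

\bibitem{MSUY}
 L. F. Martins, K. Saji, M. Umehara and K. Yamada,
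 \emph{Behavior of Gaussian curvature and mean curvature near
 non-degenerate singular points on wave fronts},
 Geometry and Topology of Manifolds, Springer Proc. Math. Stat.
 \textbf{154} (2016), 247--281; arXiv:1308.2136.
 (Numbering follows the arXiv version dated October 2, 2015.)

\bibitem{M}
 T. A. Medina-Tejeda,
 \emph{Extendibility and boundedness of invariants on singularities of
 wavefronts}, arXiv:2011.09511.

\bibitem{SUY}
 K. Saji, M. Umehara and K. Yamada,
 \emph{The geometry of fronts},
 Ann. of Math. (2) \textbf{169} (2009), 491--529.

\bibitem{T1}
 K. Teramoto,
 \emph{Principal curvatures and parallel surfaces of wave fronts},
 arXiv:1612.00577.

\bibitem{T2}
 K. Teramoto,
 \emph{Singularities of Gauss maps of wave fronts with non-degenerate
 singular points}, arXiv:1806.08140.

\end{thebibliography}
\end{document}
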